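\documentclass{amsproc}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\CE}{\mathrm{CE}}
\newcommand{\rCE}{\overline{\mathrm{CE}}}
\newcommand{\Q}{\mathrm Q}
\newcommand{\Ch}{\mathcal C\mathrm h}
\newcommand{\Top}{\mathcal T\mathrm{op}}
\newcommand{\FB}{\mathcal{FB}}
\newcommand{\VB}{\mathcal{VB}}
\newcommand{\SCB}{\mathcal{SCB}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
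\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Lie models for projection spaces over arbitrary rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Knudsen identified the rational homology of a reduced projection space with the homology of a twisted Lie algebra, assuming that the background symmetric monoidal category is weighted and satisfies finiteness and freeness conditions. We determine exactly when such an identification exists at the level of chains. Over $\mathbb Q$, none of the three hypotheses is needed, provided one works with complete Lie algebras. Over a commutative ring $R$, every reduced projection space has a Lie model if and only if $R$ inverts each prime $p$ for which some morphism is invariant under a cyclic permutation of $p$ non-unit tensor factors. In particular, Knudsen's theorem holds over $\Z$, and it extends to Stiefel manifolds. We calculate the integral Lie model of the simplicial configuration spaces of any Hausdorff space.
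\end{abstract}

\maketitle

\section{Introduction}

A Chevalley--Eilenberg complex is strictly cocommutative, while the chains on a space are cocommutative only up to homotopy. Steenrod operations detect the difference, which is why differential graded Lie algebras ordinarily model spaces only rationally. For a family of configuration spaces, however, the tensor factors being permuted are indexed by disjoint sets of particles, and the symmetric groups act freely. We show here that isotropy of this kind of action is the only obstruction to describing a family of spaces by a Lie algebra.

\subsection{Context and motivation} Let $\C$ be a small symmetric monoidal category. A \emph{projection space} over $\C$, in the sense of Knudsen \cite{K}, is a presheaf of spaces on the projection category of $\C$. By \cite[\S4.1]{K}, it is the same thing as a symmetric oplax monoidal functor $X:\C^\op\to(\Top,\times)$, and we use this description throughout. Thus $X$ comes with splitting maps
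\[X(C\otimes D)\to X(C)\times X(D).\]
It is \emph{reduced} if $X(\one)$ is a point. Ordinary, orbit, graphical, simplicial, and generalized configuration spaces are examples, as are Stiefel manifolds.

The main theorem of \cite{K} provides a $\C$-twisted Lie algebra $L(X)$ and an isomorphism of twisted coalgebras $H_*(X;\mathbb Q)\cong H^\Lie_*(L(X))$ when $X$ is reduced and $\C$ is \emph{combinatorial}. This hypothesis asks that objects carry a weight, that each have essentially finitely many tensor decompositions, and that the symmetric groups permute these decompositions freely (see Example \ref{ex:combinatorial}). Finiteness excludes the real and complex Stiefel manifolds, and freeness excludes $\C=\Z_{\geq0}$. The extension to integer coefficients is the first problem listed in \cite[\S1.3]{K}.

More is known for the category $\FB$ of finite sets and bijections. The good behavior of twisted algebras over any ring goes back to Stover \cite{Stover} and Fresse \cite{Fresse}, and rectification results for twisted commutative algebras appear in work of Richter \cite{Richter} and Gadish--Petersen \cite{GP}. Lie-theoretic descriptions of ordinary configuration spaces beyond characteristic zero are given by Petersen \cite{Petersen} and, in spectra, by Knudsen \cite{HEA}; see also Ho \cite{Ho} in characteristic zero. For general $\C$, the Koszul duality of Francis--Gaitsgory \cite{FG} requires nilpotence and concerns homotopy coherent structures. Rectifying coalgebras, as opposed to algebras, is known to be delicate \cite{PRY}.

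\subsection{Framework and results} We say that $\C$ has \emph{disjoint unit} if, up to equivalence, $\C=\{\one\}\sqcup\C_+$, where $\{\one\}$ has a single morphism and $\C_+$ is closed under tensor products. This is the setting in which reducedness does its job of making the homology of $X$ coaugmented, and it includes all of the examples above. Corollary \ref{cor:all} treats arbitrary $\C$.

A \emph{Lie model} of a reduced projection space $X$ over a commutative ring $R$ is a $\C$-twisted differential graded Lie algebra $L$ whose Chevalley--Eilenberg complex is equivalent to $C_*(X;R)$ as a homotopy cocommutative coalgebra (Definition \ref{def:model}). A Lie model yields an isomorphism of presheaves
\[H_*(X;R)\cong H_*^\Lie(L),\]
which is an isomorphism of twisted cocommutative coalgebras when $R$ is a field. Since an object may have infinitely many decompositions, our Lie algebras and Chevalley--Eilenberg complexes are completed, as explained in Section \ref{sec:coefficients}.

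\begin{definition}\label{def:wild}
A prime $p$ is \emph{wild} for $\C$ if there are objects $A\in\C_+$ and $B,C\in\C$ and a morphism $f:A^{\otimes p}\otimes B\to C$ such that $f\circ(\zeta\otimes B)=f$, where $\zeta$ is the cyclic permutation of $A^{\otimes p}$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $\C$ be a small symmetric monoidal category with disjoint unit and $R$ a commutative ring. The following are equivalent.
\begin{enumerate}
\item Every prime that is wild for $\C$ is invertible in $R$.
\item Every reduced projection space $X$ over $\C$ has a Lie model $L_R(X)$ over $R$, with the model and the equivalence natural in $X$.
\item Every reduced projection space over $\C$ has a Lie model over $R$.
\end{enumerate}
\end{theorem}

None of the categories underlying the examples above has a wild prime, so all of them have integral Lie models. On the other hand, every set of primes is the set of wild primes of some $\C$ (Example \ref{ex:wild}). In characteristic zero, every hypothesis can be removed, including those on the unit.

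\begin{corollary}\label{cor:all}
Let $\D$ be any small symmetric monoidal category. If $R$ is a $\mathbb Q$-algebra, then the chains on any projection space $X$ over $\D$, reduced or not, are naturally equivalent, as a homotopy coalgebra without counit, to the reduced Chevalley--Eilenberg complex of a $\D$-twisted Lie algebra $L$. In particular, $H_*(X;R)\cong\widetilde H_*^\Lie(L)$. If $R$ is not a $\mathbb Q$-algebra, there is no such equivalence for the constant projection space $S^2$.
\end{corollary}

Under the hypotheses of \cite{K}, there is a small model involving no completion.

\begin{theorem}\label{thm:small}
If $\C$ is combinatorial, then every reduced projection space $X$ has a natural Lie model $L^\flat_R(X)$ over every commutative ring $R$. Its values, and those of its Chevalley--Eilenberg complex, are bounded below complexes of free $R$-modules. As a graded module,
\[L^\flat_R(X)(C)\cong\bigoplus_{n\geq1}\ \bigoplus_{C_1,\ldots,C_n}\Lie(n)\otimes C_*\big(X(C_1)\times\cdots\times X(C_n);R\big)[-n],\]
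a finite sum over the unordered terminal decompositions $C_1\otimes\cdots\otimes C_n\to C$. Over the groupoid $\VB_{\mathbb F}$ of finite dimensional vector spaces over any field, a natural Lie model is given by the corresponding product over unordered direct sum decompositions.
\end{theorem}

This model can be calculated. For the ordinary configuration spaces of a Hausdorff space $M$, its value on a set with $k$ elements is quasi-isomorphic to
\[C_*(M^k,M^k\setminus M;R)\otimes\Lie(k)[-k],\]
where $M\subseteq M^k$ is the thin diagonal. Theorem \ref{thm:conf} gives the bracket and treats all simplicial configuration spaces.

The construction in \cite{K} first replaces singular chains by a symmetric oplax monoidal functor and then applies Quillen's functor $\Q$. We show in Appendix \ref{sec:appendix} that no such replacement exists, even over $\mathbb Q$, so Theorem \ref{thm:small} also repairs the proof of the rational theorem. Our method is to reverse the two steps. We apply $\Q$ in each simplicial degree, where the diagonal is strictly cocommutative, and then pass to chains with the shuffle map, as Quillen does for simplicial Lie algebras \cite{Quillen}. Completion takes the place of the weight and of finiteness, as it takes the place of simple connectivity in \cite{BFMT}. A resolution then reduces the remaining equivariant questions to Definition \ref{def:wild}. The converse uses Steenrod's operation $P^0$.

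\subsection{Future directions} We leave three questions open.
\begin{enumerate}
\item \emph{Uniqueness.} Under what nilpotence hypotheses is a Lie model unique?
\item \emph{Wild primes.} Our obstruction does not apply to simplicial objects in differential graded Lie algebras. Do these model all projection spaces over all rings?
\item \emph{Stiefel primitives.} What is the homology of the Lie model of the Stiefel manifolds?
\end{enumerate}

\subsection{Conventions} We fix $R$ and a category $\C=\{\one\}\sqcup\C_+$ with disjoint unit. Complexes are homologically graded and may be unbounded, $[r]$ raises degrees by $r$, and the Koszul sign rule is in force. Singular chains are unnormalized. We write $\Gamma^k(V)=(V^{\otimes k})^{\Sigma_k}$, and $\Lie(n)$ is the multilinear part of the free Lie ring on $n$ letters.

\section{Completed convolution}

This section sets up the category in which we work and the notion of equivalence used in Theorem \ref{thm:main}. It ends with two criteria for recognizing equivalences.

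\subsection{Coefficients}\label{sec:coefficients} The tensor product of modules does not commute with infinite limits, so right Day convolution need not be associative. We therefore adjoin limits freely; pro-objects are used for a similar purpose in \cite{PRY}.

Let $\M$ be the category of $R$-modules in a universe containing our data, and let $\widehat\M$ be the opposite of the category of $R$-linear functors from $\M$ to $R$-modules in the next universe. By \cite{IK}, the complete Abelian category $\widehat\M$ has a symmetric monoidal structure preserving limits in each variable, and $M\mapsto\Hom(M,-)$ is a fully faithful, linear, strong symmetric monoidal functor $\M\to\widehat\M$. Limits of modules will be formed in $\widehat\M$. Finite sums and retracts are the usual ones.

Let $\Ch$ be the category of complexes in $\widehat\M$, with $(A\otimes B)_n=\prod_{i+j=n}A_i\otimes B_j$. It contains the bounded below complexes of modules, with their usual tensor product. An \emph{equivalence} in $\Ch$ is a chain homotopy equivalence. The \emph{homology} of $A$ is that of the complex of modules $\Hom(R,A)$. The functor $\Hom(R,-)$ preserves limits and is the identity on $\M$, so it simply evaluates formal limits.

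A \emph{presheaf} is a functor $\C_+^\op\to\Ch$, extended by zero to $\one$. Let $D_n(C)$ be the comma category of morphisms $C_1\otimes\cdots\otimes C_n\to C$ with all $C_i\in\C_+$. Right Day convolution
\[(V_1\otimes\cdots\otimes V_n)(C)=\lim_{D_n(C)^\op}V_1(C_1)\otimes\cdots\otimes V_n(C_n)\]
is associative and symmetric and preserves limits in each variable, since it is opposite to ordinary Day convolution with values in $\Ch^\op$ (compare \cite[\S4.2]{K}). A \emph{coalgebra} is a presheaf $K$ with a coassociative and cocommutative map $K\to K\otimes K$; equivalently, with natural coassociative and cocommutative maps $K(C\otimes D)\to K(C)\otimes K(D)$. We require no counit. Placing $R$ at $\one$ recovers a counital twisted coalgebra as in \cite{K}.

The opposite of the category of presheaves is cocomplete and additive, with a tensor product preserving colimits. Familiar constructions with algebras and direct sums therefore dualize with no convergence hypotheses. For example, $\overline\Gamma(V)=\prod_{k\geq1}\Gamma^k(V)$ is the cofree coalgebra on $V$, and its coderivations correspond to maps $\overline\Gamma(V)\to V$.

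\subsection{Homotopy coalgebras} For a simplicial complex of objects of $\widehat\M$, that is, a simplicial object $V$ of $\Ch$, write $|V|=\prod_{m\geq0}V_m[m]$ for the total complex. We use the same notation for simplicial presheaves. This functor preserves limits. The shuffle map
\[\nabla:|V_1|\otimes\cdots\otimes|V_n|\to|V_1\otimes\cdots\otimes V_n|\]
is natural, associative, and symmetric \cite{EM}. It is an equivalence by the Eilenberg--Zilber theorem. Indeed, its homotopy inverse and the homotopies are given in each simplicial degree by finite integer combinations of simplicial operators \cite[\S2]{DP}, so they are defined on our total complexes. Dually, for cosimplicial objects, the functor $\Tot V=\prod_{q\geq0}V^q[-q]$ has a coassociative and symmetric oplax structure, which preserves the cosimplicial degree.

The following is a twisted form of Leinster's homotopy commutative comonoids \cite{Leinster}. Let $\mathcal E$ be the category of non-empty finite families $(C_i)_{i\in I}$ of objects of $\C_+$. A morphism $(C_i)_{i\in I}\to(D_j)_{j\in J}$ is a surjection $s:I\to J$ together with morphisms $\bigotimes_{s(i)=j}C_i\to D_j$.

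\begin{definition}
A \emph{homotopy coalgebra} is a functor $F:\mathcal E^\op\to\Ch$ with natural, associative, and symmetric equivalences $F(S)\otimes F(T)\to F(S\sqcup T)$. A map is a natural transformation compatible with this structure. It is an \emph{equivalence} if it is so on one-element families, hence on all families. Two homotopy coalgebras are \emph{equivalent} if a zig-zag of equivalences joins them.
\end{definition}

A coalgebra $K$ gives the homotopy coalgebra $(C_i)\mapsto\bigotimes_iK(C_i)$. A simplicial coalgebra $K$ gives the homotopy coalgebra $(C_i)\mapsto|\bigotimes_iK(C_i)|$ with structure maps $\nabla$, which we denote by $|K|$.

\begin{example}
A reduced projection space $X$ determines a simplicial coalgebra $RX$, where $(RX)_m(C)$ is the free module on the singular $m$-simplices of $X(C)$, placed in degree zero. The homotopy coalgebra $|RX|$ is $(C_i)\mapsto C_*(\prod_iX(C_i);R)$. We denote it by $C_*(X;R)$.
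\end{example}

\subsection{Two criteria} Suppose that $A=\prod_{\nu\geq0}A_\nu$ and $B=\prod_{\nu\geq0}B_\nu$ as graded objects. A map $f:A\to B$ is \emph{triangular} if its component in $B_\nu$ factors through the projection to $\prod_{\mu\leq\nu}A_\mu$. We write $\gr f$ for its diagonal part and, if $A$ has a triangular differential $d$, we write $\gr A=(A,\gr d)$.

\begin{lemma}\label{lem:triangular}
Suppose that $A$ and $B$ have triangular differentials. If $\gr A$ is contractible, then so is $A$. A triangular chain map $f:A\to B$ is an equivalence if $\gr f$ is.
\end{lemma}
\begin{proof}
Each $A_\nu$ is a retract of $\gr A$, so $\gr A$ has a diagonal contraction $h$. The null-homotopic chain map $dh+hd$ is triangular with diagonal part the identity. It is thus invertible on each finite product $\prod_{\mu\leq\nu}A_\mu$, and hence on $A$. For the second claim, apply the first to the cone of $f$.
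\end{proof}

Let $G$ be a finite group. For a map $\alpha$ between $G$-objects in an additive category, put $\tr\alpha=\sum_{g\in G}g\alpha g^{-1}$. Following Higman's criterion \cite{Higman}, we call a $G$-object \emph{relatively projective} if its identity is $\tr\alpha$ for some endomorphism $\alpha$. For a (simplicial) object of $\Ch$, the endomorphism is required to be a (simplicial) chain map.

\begin{lemma}\label{lem:trace}\leavevmode
\begin{enumerate}
\item If $G$ acts on $\prod_{t\in T}A_t$, permuting the factors, and every stabilizer $G_t$ has order invertible in $R$, then the product is relatively projective.
\item If $A\in\Ch$ is relatively projective and $Z$ is a bounded acyclic complex of finitely generated free Abelian groups with $G$-action, then $(Z\otimes A)^G$ is contractible.
\item An equivariant map $f:A\to B$ between relatively projective complexes that is a non-equivariant equivalence induces an equivalence $A^G\to B^G$.
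\end{enumerate}
\end{lemma}
\begin{proof}
For (1), choose orbit representatives. Let $\alpha$ be multiplication by $|G_t|^{-1}$ on $A_t$ if $t$ is a representative, and zero otherwise. For (2), if $h$ is a contraction of $Z$, then $\tr(h\otimes\alpha)$ is an equivariant null-homotopy of $\tr(\id\otimes\alpha)=\id$.

For (3), let $h$ be a contraction of the cone $Y$ of $f$. An equivariant chain map $u:A[1]\to Y$ equals $\tr(u\alpha)$, so $\tr(hu\alpha)$ is an equivariant null-homotopy of $u$. The same applies to maps $B\to Y$. The exact sequence of equivariant homotopy classes
\[[A[1],Y]_G\to[Y,Y]_G\to[B,Y]_G\]
shows that $Y$ is equivariantly contractible.
\end{proof}

\section{Isotropy}

We now isolate the coalgebras for which Koszul duality works over $R$. The main result of the section is that every simplicial coalgebra has a resolution of this kind once the wild primes are inverted.

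\subsection{Admissibility} A \emph{lattice sequence} $P$ consists of a bounded complex $P(n)$ of finitely generated free Abelian groups with $\Sigma_n$-action for each $n\geq1$. We give these the usual tensor product of symmetric sequences, and we write $\Z(1)$ for $\Z$ in arity one. For a presheaf $W$, put
\[P\{W\}=\prod_{n\geq1}\big(P(n)\otimes W^{\otimes n}\big)^{\Sigma_n}.\]

\begin{definition}\label{def:admissible}\leavevmode
\begin{enumerate}
\item A presheaf or simplicial presheaf $W$ is \emph{tame} if the $\Sigma_n$-object $W^{\otimes n}(C)$ is relatively projective for all $n$ and $C$.
\item A simplicial presheaf $W$ is \emph{admissible} if $P\{W\}$ and $|P\{W\}|$ are tame for every lattice sequence $P$.
\item A simplicial coalgebra $K$ is \emph{admissible} if it has a decomposition $K=\prod_{q\geq0}K^q$ as a simplicial graded presheaf such that the comultiplication preserves $q$, the differential is $d_0+d_1$ with $d_i$ raising $q$ by $i$, and the simplicial presheaf $(K,d_0)$ is admissible.
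\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:components}
If $\Sigma_n$ acts freely on $\pi_0D_n(C)$ for all $n$ and $C$, then every simplicial coalgebra is admissible.
\end{lemma}
\begin{proof}
The limit defining $W^{\otimes n}(C)$ is a product indexed by $\pi_0D_n(C)$, so every (simplicial) presheaf is tame by Lemma \ref{lem:trace}(1). Take $K=K^0$.
\end{proof}

\subsection{A resolution} Wildness concerns the objects of $D_n(C)$, whereas Lemma \ref{lem:components} concerns its components. We bridge the gap by coinduction.

Let $\mathcal S$ be the groupoid of finite sets $S$ labeled by objects $C_x\in\C_+$, $x\in S$, and label-preserving bijections. It is symmetric monoidal under disjoint union, with disjoint unit, and $\phi(S)=\bigotimes_{x\in S}C_x$ defines a strong symmetric monoidal functor $\phi:\mathcal S\to\C$. Restriction of presheaves $\phi^*$ has the right adjoint
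\[(\phi_*Y)(C)=\lim_{f:\phi(S)\to C}Y(S).\]
The functor $\phi_*$ is strong symmetric monoidal, by the dual of the corresponding fact for left Kan extension and Day convolution \cite{IK}. Consequently, the adjunction lifts to coalgebras.

\begin{lemma}\label{lem:coinduced}
If the wild primes are invertible in $R$, then $\phi_*Y$ is admissible for every simplicial presheaf $Y$ on $\mathcal S$.
\end{lemma}
\begin{proof}
Given $f:\phi(S)\to C$, let $G_f$ be the finite group of automorphisms $g$ of $S$ with $f\circ\phi(g)=f$. Suppose that $g\in G_f$ has prime order $p$. Let $A$ be the tensor product of the labels of a set of representatives of the free orbits of $g$, and let $B$ be that of the labels of its fixed points. Then $A\in\C_+$, and there is an isomorphism $\phi(S)\cong A^{\otimes p}\otimes B$ carrying $\phi(g)$ to $\zeta\otimes B$. Thus $p$ is wild. By Cauchy's theorem, $|G_f|$ is invertible in $R$.

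Now
\[(\phi_*Y)^{\otimes n}(C)\cong\phi_*(Y^{\otimes n})(C)\cong\lim_{(S,f,s)}\ \bigotimes_{j=1}^nY(s^{-1}(j)),\]
where the limit is over the groupoid of triples with $f:\phi(S)\to C$ and $s:S\to\{1,\ldots,n\}$ surjective. This limit is a product over isomorphism classes of triples, which $\Sigma_n$ permutes through its action on $s$. If $\sigma\in\Sigma_n$ fixes the class of $(S,f,s)$, then $\sigma s=sg$ for some $g\in G_f$. Since $s$ is surjective, the order of $\sigma$ divides that of $g$. Hence all stabilizers have invertible order, and $\phi_*Y$ is tame by Lemma \ref{lem:trace}(1). The same argument applies to non-simplicial $Y$.

Finally, $\phi_*$ is strong symmetric monoidal and preserves limits, so $P\{\phi_*Y\}\cong\phi_*(P\{Y\})$ and $|P\{\phi_*Y\}|\cong\phi_*|P\{Y\}|$. These are tame by what we have just shown.
\end{proof}

\begin{proposition}\label{prop:resolution}
If the wild primes are invertible in $R$, then every simplicial coalgebra $K$ has a natural map $K\to K^\sharp$ to an admissible simplicial coalgebra such that $|K|\to|K^\sharp|$ is an equivalence.
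\end{proposition}
\begin{proof}
The monad $E=\phi_*\phi^*$ on coalgebras gives a coaugmented cosimplicial coalgebra $K\to E^{\bullet+1}K$ in each simplicial degree. Put
\[K^\sharp=\Tot(E^{\bullet+1}K)=\prod_{q\geq0}E^{q+1}K[-q].\]
The oplax structure of $\Tot$ makes $K^\sharp$ a simplicial coalgebra whose comultiplication preserves $q$, and the coaugmentation is a map of simplicial coalgebras. Let $d_0$ be the internal differential and $d_1$ the cosimplicial one. Then
\[(K^\sharp,d_0)\cong\phi_*\Big(\prod_{q\geq0}\phi^*E^qK[-q]\Big),\]
so $K^\sharp$ is admissible by Lemma \ref{lem:coinduced}.

After applying $\phi^*$, the counit of the adjunction supplies an extra codegeneracy. Each $C\in\C_+$ is the value of $\phi$ on a singleton, so $K(C)\to K^\sharp(C)$ is an equivalence in each simplicial degree, with inverse and homotopies natural in $K$. By naturality, these pass to $|K(C)|\to|K^\sharp(C)|$.
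\end{proof}

\subsection{Examples}

\begin{example}\label{ex:combinatorial}
We read the definition of a combinatorial category in \cite[\S5.1]{K} as its examples and proofs require. The unit is disjoint; the objects of $\C_+$ have positive integer weights $w$, which are superadditive and non-decreasing along morphisms; and $D_n(C)$ receives an equivariant final functor from a finite free $\Sigma_n$-set $\Theta_n(C)$. (If unit factors were allowed, the action could not be free for $n\geq3$.) We call the elements of $\Theta_n(C)$ \emph{terminal decompositions}. Finality gives $\Theta_n(C)\cong\pi_0D_n(C)$, so Lemma \ref{lem:components} applies. Note that $\Theta_n(C)$ is empty for $n>w(C)$.
\end{example}

\begin{example}\label{ex:vb}
For $\C=\VB_{\mathbb F}$, the groupoid $D_n(V)$ is equivalent to the set of ordered decompositions of $V$ as a direct sum of $n$ nonzero subspaces. This set may be infinite, but $\Sigma_n$ acts on it freely, so Lemma \ref{lem:components} applies again.
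\end{example}

\begin{example}\label{ex:wild}
There are no wild primes for finite sets, free $G$-sets, graphs, simplicial complexes, collision structures, or vector spaces. In each case morphisms are bijections of underlying sets, and $\zeta\otimes B$ is not the identity. Every prime is wild for $\Z_{\geq0}$.

Given a set $J$ of primes, consider the symmetric monoidal category freely generated by objects $A$ and $C_p$ and cyclically invariant morphisms $A^{\otimes p}\to C_p$, for $p\in J$. A morphism between words is a function between their sets of letters, with a cyclic order on each fiber having more than one element; such fibers have cardinality in $J$. A permutation of letters fixing this morphism rotates each fiber. The set of wild primes is therefore exactly $J$.
\end{example}

\section{Complete Koszul duality}

In this section, we prove Koszul duality for admissible simplicial coalgebras. The constructions are those of \cite{Quillen} and \cite[\S5]{K}, arranged so as to need neither division nor nilpotence.

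\subsection{Twisted Lie algebras} A map $\gamma:\Gamma^2(V)\to V$ of degree $-1$ extends to a coderivation $\partial_\gamma$ of $\overline\Gamma(V)$. On $\Gamma^k(V)\subseteq V^{\otimes k}$, it is given by
\begin{equation}\label{eq:coderivation}
\partial_\gamma=\sum_{i=1}^{k-1}\id^{\otimes(i-1)}\otimes\gamma\otimes\id^{\otimes(k-i-1)}.
\end{equation}

\begin{definition}\label{def:model}
A \emph{$\C$-twisted Lie algebra} is a presheaf $L$ with a chain map $\gamma:\Gamma^2(L[1])\to L[1]$ of degree $-1$ such that $\partial_\gamma^2=0$. Its \emph{reduced Chevalley--Eilenberg complex} is the coalgebra
\[\rCE(L)=\big(\overline\Gamma(L[1]),\,d_L+\partial_\gamma\big),\]
with homology $\widetilde H^\Lie_*(L)$. Placing $R$ at $\one$ gives $\CE(L)$ and $H_*^\Lie(L)$. We call $L$ a \emph{Lie model} of the reduced projection space $X$ if the homotopy coalgebras $\rCE(L)$ and $C_*(X;R)$ are equivalent.
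\end{definition}

\begin{remark}
The bracket of $L$ is the composite of $\gamma$ with the norm $L[1]^{\otimes2}\to\Gamma^2(L[1])$. The norm maps carry the usual Chevalley--Eilenberg differential on symmetric powers to $\partial_\gamma$, so the bracket satisfies the Jacobi identity. If $\id=\tr\alpha$, then $\alpha$ induces an inverse to the norm from coinvariants to invariants. Thus, when the underlying graded presheaf is tame, as it is for all of our models, $\gamma$ is the same datum as a Lie bracket and $\CE(L)$ is the usual completed complex.
\end{remark}

\begin{lemma}\label{lem:realization}
If $L$ is a simplicial twisted Lie algebra, then $|\gamma|\circ\nabla$ makes $|L|$ a twisted Lie algebra, and the shuffle maps define a natural map of homotopy coalgebras $\nabla:\rCE(|L|)\to|\rCE(L)|$.
\end{lemma}
\begin{proof}
Put $V=L[1]$. By symmetry, the shuffle map restricts to $\Gamma^k(|V|)\to|\Gamma^k(V)|$. By naturality and associativity, it intertwines the $i$th terms of \eqref{eq:coderivation} for $|\gamma|\circ\nabla$ and for $\gamma$. The square of the coderivation of $\overline\Gamma(|V|)$ is a coderivation, determined by its component $\Gamma^3\to\Gamma^1$. This component vanishes, since $\nabla$ is the identity on $\Gamma^1$.

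On a family $(C_i)$, the required map is
\[\textstyle\bigotimes_i\rCE(|L|)(C_i)\to\bigotimes_i|\rCE(L)(C_i)|\xrightarrow{\nabla}|\bigotimes_i\rCE(L)(C_i)|.\]
The components of the iterated comultiplication are the inclusions $\Gamma^{k}\subseteq\Gamma^{k_1}\otimes\cdots\otimes\Gamma^{k_r}$. Naturality in $\mathcal E$ follows, as both composites in question are restrictions of the $k$-fold shuffle map. Compatibility with disjoint union is associativity of $\nabla$.
\end{proof}

\subsection{The Quillen complex} Let $K$ be a coalgebra. Its cobar construction is
\[\Omega K=\prod_{n\geq1}K[-1]^{\otimes n},\]
with concatenation product $\mu$ and differential $d_K+d_\Omega$, where $d_\Omega$ is induced by the comultiplication and raises $n$ by one. Let $\delta:\Omega K\to\Omega K\otimes\Omega K$ be the reduced unshuffle coproduct. Since $K$ is cocommutative, $\delta$ is a chain map. This is dual to the fact that the shuffle product on the bar construction of a commutative algebra is a chain map \cite{EM}. Define
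\[\Q(K)=\ker\delta.\]
On $\Q(K)\otimes\Q(K)$, we have $\delta\mu=1+\tau$, where $\tau$ is the symmetry. Since $\Gamma^2(\Q(K)[1])=\ker(1+\tau)[2]$, the product restricts to a chain map $\gamma:\Gamma^2(\Q(K)[1])\to\Q(K)[1]$ of degree $-1$. By \eqref{eq:coderivation}, $\partial_\gamma$ is the restriction of the bar differential of
\[B\Omega K=\prod_{k\geq1}(\Omega K[1])^{\otimes k}.\]
Hence $\partial_\gamma^2=0$, so $\Q(K)$ is a twisted Lie algebra and $\rCE(\Q(K))\subseteq B\Omega K$.

The iterated comultiplications $K\to K^{\otimes k}\subseteq(\Omega K[1])^{\otimes k}$ define a map of differential graded coalgebras $K\to B\Omega K$, dual to the counit of the bar--cobar adjunction \cite[\S2.2]{LV}. They land in $\Gamma^k(K)\subseteq\Gamma^k(\Q(K)[1])$, so we obtain a natural map of coalgebras
\[\eta:K\to\rCE(\Q(K)).\]

The same constructions can be performed in ordinary symmetric sequences of complexes of Abelian groups. Giving $\Z(1)$ the zero comultiplication, put $\Lambda=\Q(\Z(1))$ and $\mathcal K=\rCE(\Lambda)$. We use two classical facts.
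\begin{enumerate}
\item[(a)] Over $\Z$ and over every field, the multilinear primitives in a tensor algebra are the multilinear Lie polynomials, which form a free module of rank $(n-1)!$ in arity $n$ \cite{Stover}, \cite[\S1.2]{Fresse}. Thus $\Lambda(n)$ is $\Lie(n)$, twisted by the sign representation and placed in degree $-n$.
\item[(b)] The Lie operad is Koszul over $\Z$ \cite[\S6]{Fresse}; that is, $\mathcal K(1)=\Z$ and $\mathcal K(n)$ is acyclic for $n\geq2$. Indeed, up to shift and signs, $\mathcal K(n)$ is the multilinear part of the Chevalley--Eilenberg complex of the free Lie ring on $n$ letters.
\end{enumerate}

\begin{lemma}\label{lem:schur}
If $W$ is a presheaf with zero comultiplication, then there are natural isomorphisms $\Q(W)\cong\Lambda\{W\}$ and $\rCE(\Q(W))\cong\mathcal K\{W\}$.
\end{lemma}
\begin{proof}
The functor $P\mapsto P\{W\}$ sends $\Z(1)$ to $W$ and preserves products that are finite in each arity. It is strong symmetric monoidal, because the tensor product of presheaves commutes with products and invariants. It also preserves the kernel of a map of lattice sequences with torsion-free cokernel. Indeed, forgetting actions and differentials, such a map is a split surjection followed by a split injection, so its kernel is preserved by $-\otimes W^{\otimes n}$, and invariants and products preserve all kernels.

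It remains to check that the kernels defining $\Lambda$ and $\mathcal K$ are of this kind. For $\delta$, this holds because the rank of its kernel does not change on reduction modulo any prime, by (a). For the invariants $\Gamma^k(\Lambda[1])$, it holds because $\Lambda[1]^{\otimes k}(n)$ is a sum indexed by surjections from $n$ to $k$ letters, which $\Sigma_k$ permutes freely. The maps $\gamma$ and $\partial_\gamma$ correspond, being restrictions of maps built from concatenation.
\end{proof}

\subsection{Duality} For a simplicial coalgebra, we apply $\Q$ and $\rCE$ in each simplicial degree.

\begin{theorem}\label{thm:duality}
If $K$ is an admissible simplicial coalgebra, then the maps
\[|K|\xrightarrow{\ |\eta|\ }|\rCE(\Q(K))|\xleftarrow{\ \nabla\ }\rCE(|\Q(K)|)\]
are equivalences of homotopy coalgebras.
\end{theorem}
\begin{proof}
Fix $C\in\C_+$, and let $W=(K,d_0)$ be as in Definition \ref{def:admissible}(3), with zero comultiplication. As graded objects, the values at $C$ of the middle and right terms are products indexed by triples $(k,n,q)$. Here $k$ is the number of factors of $\Q(K)$, $n\geq k$ is the total number of factors of $K$, and $q$ is the sum of the $q$-degrees of these factors. The map $\nabla$ preserves $(k,n,q)$, as do $d_0$ and the simplicial differential. Each remaining part of the differential changes exactly one index: $d_1$ raises $q$ by one, $d_\Omega$ raises $n$ by one, and $\partial_\gamma$ lowers $k$ by one.

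First consider $|\eta|$. Projection onto the factors with $n=1$ is a chain map
\[\pi:|\rCE(\Q(K))|(C)\to|K|(C)\]
with $\pi\circ|\eta|=\id$, so it suffices to contract $\ker\pi$. Its differential is triangular for $\nu=n+q$. Passing to $\gr$ discards $d_1$ and $d_\Omega$, so Lemma \ref{lem:schur} gives
\[\gr\ker\pi\cong\prod_{n\geq2}\big(\mathcal K(n)\otimes|W^{\otimes n}(C)|\big)^{\Sigma_n}.\]
Since $W$ is tame, each factor is contractible by (b) and Lemma \ref{lem:trace}(2). By Lemma \ref{lem:triangular}, $\ker\pi$ is contractible.

For $\nabla$, use instead $\nu=2n-k+q$, which is positive because $k\leq n$. All three of $d_1$, $d_\Omega$, and $\partial_\gamma$ strictly raise $\nu$. With $V=\Lambda\{W\}[1]$, the map $\gr\nabla$ is therefore the product over $k$ of the maps induced on $\Sigma_k$-invariants by
\[\nabla:|V|^{\otimes k}(C)\to|V^{\otimes k}(C)|.\]
This map is equivariant, and it is an equivalence by the Eilenberg--Zilber theorem. Its source and target are relatively projective, since $|V|$ and $V$ are tame. Lemmas \ref{lem:trace}(3) and \ref{lem:triangular} complete the proof.
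\end{proof}

\section{Lie models}

We first exhibit the obstruction at a wild prime. We then prove the results stated in the introduction and calculate the small model for configuration spaces.

\subsection{An obstruction} Let $X_{S^2}$ be the reduced projection space with value $S^2$ at every object of $\C_+$, on which morphisms act by the identity and the splitting maps are diagonals.

\begin{proposition}\label{prop:obstruction}
If some wild prime $p$ is not invertible in $R$, then the homotopy coalgebra $C_*(X_{S^2};R)$ is not equivalent to any coalgebra.
\end{proposition}
\begin{proof}
Let $\Bbbk=R/\mathfrak m$ for a maximal ideal $\mathfrak m$ containing $p$. For $Z\in\Ch$, write $Z^\vee=\Hom(Z,\Bbbk)$, a cochain complex of vector spaces. This functor takes equivalences to quasi-isomorphisms, and there are natural associative and symmetric maps $Z_1^\vee\otimes_\Bbbk Z_2^\vee\to(Z_1\otimes Z_2)^\vee$.

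Let $f:A^{\otimes p}\otimes B\to C$ be invariant under $G=\Z/p$. After tensoring $f$ with $A$, we may assume that $B\in\C_+$. Then $f$ is a $G$-invariant morphism $(A,\ldots,A,B)\to(C)$ in $\mathcal E$. For any homotopy coalgebra $F$, we obtain equivariant maps
\begin{equation}\label{eq:power}
(F(A)^\vee)^{\otimes p}\otimes F(B)^\vee\to\big(F(A)^{\otimes p}\otimes F(B)\big)^\vee\xleftarrow{\ \sim\ }F(A,\ldots,A,B)^\vee\to F(C)^\vee,
\end{equation}
where $G$ acts trivially on the last term. If $a\in F(A)^\vee$ and $b\in F(B)^\vee$ are cocycles of degrees $2$ and $0$, then $a^{\otimes p}\otimes b$ is an invariant cocycle. Through \eqref{eq:power}, it determines a hypercohomology class
\[\mathcal P(a,b)\in H^{2p}(G;F(C)^\vee).\]
This class depends only on the cohomology classes of $a$ and $b$. Indeed, over a field, $(Z_1,Z_2)\mapsto Z_1^{\otimes p}\otimes Z_2$ preserves quasi-isomorphisms, so it descends to a functor on derived categories with values in that of $\Bbbk[G]$. Since \eqref{eq:power} is natural in $F$, the vanishing of $\mathcal P$ is invariant under equivalence.

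Suppose that $F$ is a coalgebra equivalent to $C_*(X_{S^2};R)$. The backward arrow in \eqref{eq:power} is then an isomorphism, so $\mathcal P(a,b)$ is represented by an invariant cocycle of $F(C)^\vee$. It thus lies in the image of $H^{2p}(F(C)^\vee)\cong H^{2p}(S^2;\Bbbk)=0$.

For $F=C_*(X_{S^2};R)$, on the other hand, the backward arrow is dual to the shuffle map and the last arrow is restriction along the diagonal. Hence $\mathcal P(a,1)\in H^{2p}(BG\times S^2;\Bbbk)$ is Steenrod's total power of $a$ \cite[Ch.~VII]{SE}. Take $a$ to be the fundamental class. The component of its total power in $H^{2p-2}(BG)\otimes H^2(S^2)$ is a generator tensored with $P^0a=a$, or with $\mathrm{Sq}^0a=a$ if $p=2$. Thus $\mathcal P(a,1)\neq0$, a contradiction.
\end{proof}

The proposition rules out all strictly cocommutative models. In particular, passing to $L_\infty$-algebras would not enlarge the range of Theorem \ref{thm:main}.

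\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume (1), and put $L_R(X)=|\Q((RX)^\sharp)|$. Proposition \ref{prop:resolution} and Theorem \ref{thm:duality} give natural equivalences of homotopy coalgebras
\[C_*(X;R)\to|(RX)^\sharp|\to|\rCE(\Q((RX)^\sharp))|\leftarrow\rCE(L_R(X)),\]
which proves (2). Clearly (2) implies (3). Since $\rCE(L)$ is a coalgebra for every $L$, Proposition \ref{prop:obstruction} shows that (3) implies (1).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:all}]
Adjoin a new unit to form $\C=\{\one\}\sqcup\D$, and extend $X$ by sending the new unit to a point. Since $\C_+=\D$, presheaves in our sense are arbitrary functors $\D^\op\to\Ch$ under the convolution product of $\D$. The first claim is now Theorem \ref{thm:main}. Taking $A$ to be the old unit shows that every prime is wild for $\C$, so the second claim is Proposition \ref{prop:obstruction}.
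\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:small}]
By Examples \ref{ex:combinatorial} and \ref{ex:vb}, $RX$ is already admissible. Hence $L_R^\flat(X)=|\Q(RX)|$ is a natural Lie model by Theorem \ref{thm:duality}. In the combinatorial case, $W^{\otimes n}(C)$ is the finite sum of the complexes $W(C_1)\otimes\cdots\otimes W(C_n)$ over $\Theta_n(C)$, and $\Sigma_n$ permutes the summands freely. Therefore
\[P\{W\}(C)\cong\bigoplus_{n\leq w(C)}\ \bigoplus_{\Theta_n(C)/\Sigma_n}P(n)\otimes W(C_1)\otimes\cdots\otimes W(C_n).\]
Taking $P=\Lambda$ and $W=RX$ gives the stated formula, by Lemma \ref{lem:schur}. Taking $P(n)=\Z$ and $W=L_R^\flat(X)[1]$ shows that the Chevalley--Eilenberg complex is also objectwise free and bounded below. For $\VB_{\mathbb F}$, the same calculation applies with a product in place of the inner sum.
\end{proof}

\subsection{Configuration spaces} Let $\SCB$ be the category of finite simplicial complexes and bijections of vertices preserving non-simplices. Its tensor product is the join, which corresponds to the disjoint union of collision structures \cite[\S3]{K}. It is combinatorial. The terminal decompositions of a complex $T$ with vertex set $I$ are given by the full subcomplexes $T|_B$ on the blocks $B$ of an ordered partition of $I$. For a space $M$, the \emph{simplicial configuration spaces}
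\[\Conf_T(M)=\{x\in M^I:\text{every non-empty fiber of $x$ is a simplex of $T$}\}\]
form a reduced projection space $\Conf(M)$. Discrete complexes give the ordinary configuration spaces, and independence complexes of graphs give the graphical ones.

Let $K_0$ be the coalgebra $T\mapsto R[\Conf_T(\mathrm{pt})]$, whose value is $R$ if $T$ is a full simplex and zero otherwise, and put $\mathfrak l=\Q(K_0)$. Then $\mathfrak l(T)=\bigoplus_P\Lambda(P)\otimes R$, where $P$ runs over the partitions of $I$ into simplices and $\Lambda$ is evaluated on the set of blocks. Closely related descriptions of the homology of configuration spaces appear in \cite{Petersen,HEA}. The following result identifies the Lie model itself.

\begin{theorem}\label{thm:conf}
If $M$ is Hausdorff, there is a surjective quasi-isomorphism of twisted Lie algebras
\[L_R^\flat(\Conf(M))(T)\to C_*(M^I,M^I\setminus M;R)\otimes\mathfrak l(T),\]
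where the bracket of the target is the shuffle cross product tensored with the bracket of $\mathfrak l$.
\end{theorem}

\begin{lemma}\label{lem:join}
If $T=T'*T''$ is the join of two non-empty complexes, then $\mathfrak l(T)$ is acyclic.
\end{lemma}
\begin{proof}
We induct on the number of vertices. By Theorem \ref{thm:duality} for a constant simplicial object, $\eta:K_0\to\rCE(\mathfrak l)$ is an objectwise equivalence. The comultiplication $K_0(T)\to K_0(T')\otimes K_0(T'')$ is an isomorphism, so
\[\rCE(\mathfrak l)(T)=\bigoplus_{P}\bigotimes_{B\in P}\mathfrak l(T|_B)[1]\longrightarrow\rCE(\mathfrak l)(T')\otimes\rCE(\mathfrak l)(T'')\]
is an equivalence; here $P$ runs over all partitions of $I$. This map is surjective, so its kernel is acyclic. The kernel is the sum over partitions with a block meeting both $T'$ and $T''$, and it contains $\mathfrak l(T)[1]$ as a subcomplex. Filter the quotient by the number of blocks. Each summand of the associated graded complex has a tensor factor $\mathfrak l(T|_B)[1]$ with $T|_B$ a smaller join, which is contractible by induction. The quotient is therefore acyclic, and hence so is $\mathfrak l(T)$.
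\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conf}]
For a partition $P$ of $I$, put $X_P=\prod_{B\in P}\Conf_{T|_B}(M)\subseteq M^I$, so that
\[L_R^\flat(\Conf(M))(T)=\bigoplus_PC_*(X_P;R)\otimes\Lambda(P).\]
Let $U=M^I\setminus M$, and let $N(T)$ be the subcomplex obtained by replacing $X_P$ with $X_P\cap U$. A function with a non-constant restriction is non-constant, so $N$ is an ideal. If every block of $P$ is a simplex, then $X_P=M^I$, and otherwise $X_P\subseteq U$. The quotient by $N$ is therefore the stated target, with the stated bracket by Lemma \ref{lem:realization}. It remains to show that $N(T)$ is acyclic.

Since $M$ is Hausdorff, $U$ has an open cover by the sets
\[U_{I',I''}=\{x:x(I')\cap x(I'')=\varnothing\},\]
where $I=I'\sqcup I''$ with both parts non-empty. Filtering by the number of blocks and applying the theorem on small simplices to each $X_P\cap U$, we may replace $N(T)$ by the subcomplex on singular simplices lying in a member of this cover.

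Filter this subcomplex by simplicial degree. The associated graded complex is a sum of shifts of complexes $\mathfrak l(T_\sigma)$, one for each small singular simplex $\sigma$. Here $T_\sigma$ is the simplicial complex of those $B\subseteq I$ for which the projection of $\sigma$ to $M^B$ lies in $\Conf_{T|_B}(M)$. If $\sigma$ lies in $U_{I',I''}$, then $T_\sigma=T_\sigma|_{I'}*T_\sigma|_{I''}$, so $\mathfrak l(T_\sigma)$ is acyclic by Lemma \ref{lem:join}. The filtration is exhaustive and bounded below, and the claim follows.
\end{proof}

\begin{example}
If $T$ is discrete with $k$ vertices, then $\mathfrak l(T)=\Lambda(k)\otimes R$, and the source in Theorem \ref{thm:conf} is the weight $k$ part $L_k$ of the small model of the ordinary configuration spaces over $\FB$. This gives the formula in the introduction. For an oriented $d$-manifold without boundary, duality then yields an isomorphism of modules
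\[H_i(L_k)\cong H_c^{k(d-1)-i}(M;R)\otimes\Lie(k).\]
This confirms on homology, and with arbitrary coefficients, the description predicted in \cite[\S1.3(2)]{K}.
\end{example}

\appendix

\section{Symmetric chains}\label{sec:appendix}

A symmetric oplax monoidal functor from spaces to chain complexes takes values in counital cocommutative coalgebras, by way of the diagonal. The following result shows that no such functor models singular chains. In particular, the comparison between Sullivan chains and singular chains in \cite[Appendix A]{K} cannot hold as stated. An analogous result for pointed spaces and a finer notion of equivalence is due to Rivera--Wierstra--Zeinalian \cite{RWZ}. In this appendix, coalgebras are ordinary counital coalgebras, with no twisting or completion.

\begin{proposition}
Let $\Bbbk$ be a field. There is no functor $A$ from spaces to cocommutative differential graded coalgebras over $\Bbbk$ whose underlying functor to chain complexes is naturally quasi-isomorphic to $C_*(-;\Bbbk)$.
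\end{proposition}
\begin{proof}
Extending scalars, we may assume that $\Bbbk$ is algebraically closed. A cocommutative differential graded coalgebra $K$ is then, as a graded coalgebra, the direct sum of irreducible components $K_g$ indexed by its grouplike elements. The differential of the dual algebra kills idempotents, so each $K_g$ is a subcomplex. If $dg=0$, then the counit shows that $[g]\neq0$ in $H_0(K_g)$. If $dg\neq0$, choose a functional $u$ on $K_g$ with $u(dg)=1$. The boundary $du$ does not vanish at $g$, so it is a unit in the graded local algebra dual to $K_g$. Hence $K_g$ is acyclic.

It follows that $A(Y)$ has exactly one grouplike cycle when $Y$ is path connected. Together with the counit, this cycle makes the constant functor $\Bbbk$ a retract of $A$ on path connected spaces. Triangulate $S^2$, and consider the diagram of preimages of its closed simplices under the Hopf map. These spaces are path connected, their homotopy colimit is $S^3$, and the nerve of the indexing poset is $S^2$. Applying $A$ and taking homotopy colimits of chain complexes exhibits $H_2(S^2;\Bbbk)$ as a retract of $H_2(S^3;\Bbbk)=0$, a contradiction.
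\end{proof}

\end{document}
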